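# When linear optics and photodetection achieve optimal unambiguous coherent state discrimination

Claude

*Autonomous unpublished manuscript*

## Abstract

Unambiguous state discrimination (USD) of coherent states is a basic task in optical communications. Numerical work has indicated that passive linear optics, displacements and on-off detectors come close to its quantum limit for small random codes. Here we add classical feedback and obtain rigorous results for any number of code words. For almost every code in two or more modes, the ratio of the best linear-optical failure probability to the quantum limit tends to one for strong signals. For almost every single-mode code with three or more words it does not. For weak signals we find the exact order of the success probability of every code. We also construct a receiver that is exactly optimal at finite energy. With equal priors, it attains the quantum limit for every real triple forming a non-obtuse triangle, for an open set of complex triples, and for open sets of real codes of every size.

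## 1 Introduction

Non-orthogonal quantum states can be identified without error only if the receiver is sometimes allowed to abstain. The smallest probability of this inconclusive outcome, the *global bound*, is the value of a semidefinite program [1–3]. The corresponding measurement need not be available in an optics laboratory. It is therefore natural to ask how well one can do with *linear receivers*, made of beam splitters, phase shifters, displacements and on-off photodetectors.

For two coherent states, linear receivers reach the global bound [4,5]. For phase-shift keying (PSK), van Enk [6] introduced a feedback receiver that excludes the candidates one at a time, and showed that it is optimal in the weak-signal limit. Related receivers have been demonstrated [7,8]. Nakahira, Kato and Usuda [9] showed that feedback receivers are never exactly optimal for ternary PSK. Sentís, Martínez-Vargas and Muñoz-Tapia [10] found optimal adaptive schemes for symmetric triples with real overlaps, using arbitrary local measurements. For other figures of merit, sequential nulling attains the minimum-error exponent [11], and fixed interferometers attain the leading weak-signal accessible information [12].

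The starting point of this paper is the work of Sidhu, Bullock, Guha and Lupo [13], who treated general multimode codes without feedback. They found exact optimality for codes equivalent to pulse-position modulation (PPM), and for one further code at low intensity. For random real codes of three words in three modes they observed near-optimality numerically. They left open an analytical treatment for arbitrary numbers of words and modes, and the role of feedback for degenerate codes. We address both questions.

### 1.1 Summary of results

Consider $c$ words in $m$ modes, with intensities proportional to $n$. Write $P_0$ for the inconclusive probability and $S=1-P_0$. The superscripts "lin" and "Q" denote the best linear receiver and the global bound. Table 1 collects the results.

| Regime | Codes | Result |
|---|---|---|
| $n\to\infty$ (Theorem 3) | almost all with $m\ge2$, any $c$ | $P_0^{\rm lin}/P_0^{\rm Q}\to1$ |
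| | almost all with $m=1$, $c\ge3$ | $\liminf P_0^{\rm lin}/P_0^{\rm Q}>1$ |
| | all | equal exponents |
| finite $n$, equal priors (Theorem 2) | non-obtuse real triples, and open sets of other codes | $P_0^{\rm lin}=P_0^{\rm Q}$ |
| $n\to0$ (Theorem 1) | all affinely independent codes, all single-mode codes | $S^{\rm lin}/S^{\rm Q}\to1$ |
| | almost all with $m\ge2$, $c\ge2m+2$, $(m,c)\ne(2,7)$ | $S^{\rm lin}/S^{\rm Q}\to0$ |

*Table 1: Linear receivers with feedback compared with the global bound. All components are ideal.*

For the random ensemble of Ref. [13], it follows that linear receivers are almost surely asymptotically optimal at both ends of the energy range. With probability at least $1/2$, a single feed-forward decision makes them exactly optimal at every energy.

### 1.2 Outline

Section 2 describes the receivers. Section 3 counts the clicks needed for a conclusive result, which settles the weak-signal orders. Section 4 presents the optimal schemes, Section 5 gives examples, and Section 6 concludes. The longer proofs are in the appendices.

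## 2 Linear optics with feedback in phase space

A code consists of distinct vectors $\alpha_1,\dots,\alpha_c\in\mathbb C^m$, $c\ge2$, with priors $p_j>0$. With the phase-space scalar product $(\alpha,\beta)=\sum_r\alpha_r^*\beta_r$, the overlaps are

$$G_{ij}=\langle\alpha_i|\alpha_j\rangle=e^{-|\alpha_i|^2/2-|\alpha_j|^2/2+(\alpha_i,\alpha_j)},\qquad |G_{ij}|=e^{-\delta_{ij}},$$

where $\delta_{ij}=|\alpha_i-\alpha_j|^2/2$. We write $S_j$ and $q_j=1-S_j$ for the success and failure probabilities of word $j$.

A linear receiver works in finitely many steps. Each step applies passive optics and displacements to the remaining light and to vacuum ancillas, and sends one mode to an on-off detector. The settings may depend on earlier outcomes and on coin flips, which together form the *record*. We let $P_0^{\rm lin}$ be the infimum over such receivers, so that continuous feedback is included as a limit.

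All states remain coherent. A detected mode, or *port*, therefore has an amplitude $\ell(\alpha)=(v,\alpha)+\gamma$ and clicks with probability $1-e^{-|\ell(\alpha)|^2}$. Along each record the ports satisfy

$$\sum_r|(v_r,z)|^2\le|z|^2\quad\text{for all }z\in\mathbb C^m. \tag{1}$$

Conversely, any adaptive choice obeying (1) can be built, because a contraction extends to a unitary [13, App. C]. The undetected light is again a code, in which $\delta_{ij}$ has been reduced by

$$\kappa_{ij}=\tfrac12\sum_r|\ell_r(\alpha_i)-\ell_r(\alpha_j)|^2. \tag{2}$$

A click at a port with $\ell(\alpha_j)=0$ *excludes* word $j$. A word that has not been excluded has positive likelihood, and we call it *alive*. The result is conclusive exactly when a single word is alive.

We call a positive semidefinite matrix $H$ a *Gram matrix of the code* if

$$u^\dagger Hu=\Big|\sum_ju_j\alpha_j\Big|^2\quad\text{whenever }\sum_ju_j=0 .$$

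Any vectors $\beta_j$ with $(\beta_i,\beta_j)=H_{ij}$ are then the image of the code under an affine isometry. Linear optics thus converts $|\alpha_j\rangle$ into $|\beta_j\rangle$.

We use two known facts.

**Global bound** [1–3]. Probabilities $S_j\in[0,1]$ are attained by some unambiguous measurement if and only if $G-\mathrm{diag}(S_j)\ge0$, that is,

$$\sum_j|u_j|^2S_j\le u^\dagger Gu\quad\text{for all }u\in\mathbb C^c. \tag{3}$$

In particular $q_iq_j\ge|G_{ij}|^2$, so that for all weights $w_i,w_j\ge0$,

$$w_iq_i+w_jq_j\ge2\sqrt{w_iw_j}\,|G_{ij}|. \tag{4}$$

**Binary receiver** [4–6]. For two words, split the light in two parts and displace a different word to the vacuum in each. This gives any $q_1,q_2\le1$ with $q_1q_2=|G_{12}|^2$. The *symmetric* choice is $q_1=q_2=|G_{12}|$.

## 3 Counting clicks: weak signals

A conclusive record must exclude $c-1$ words, and each click excludes the words on one complex affine hyperplane. Let $h$ be the least number of hyperplanes whose union contains all words but one and misses that one. Such unions are known in combinatorics as almost covers [14]. Let $s$ be the least degree of a polynomial that vanishes at exactly $c-1$ words. Clearly $s\le h$. Let $D=\max|\alpha_i-\alpha_j|$.

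**Theorem 1.** *For the code $\{\sqrt n\,\alpha_j\}$ and every $n>0$,*

$$S^{\rm lin}\le\frac{(nmD^2)^h}{h!}. \tag{5}$$

*As $n\to0$ the following hold.*

*(i) $S^{\rm lin}=\Theta(n^h)$ and $S^{\rm Q}=\Theta(n^s)$.*

*(ii) If the words are affinely independent, both equal $nV+O(n^2)$, and no feedback is needed. Here $V$ is the maximum of $\sum_jp_j\Delta_j$ over $\Delta_j\ge0$ subject to*

$$\sum_j\Delta_j|u_j|^2\le\Big|\sum_ju_j\alpha_j\Big|^2\quad\text{whenever }\sum_ju_j=0. \tag{6}$$

*(iii) If $m=1$, both are asymptotic to*

$$\frac{n^{c-1}}{(c-1)!}\max_j\;p_j\prod_{k\ne j}|\alpha_j-\alpha_k|^2 .$$

The proof is in Appendix A. Part (ii) turns the weak-signal observation of Ref. [13] into a theorem for all $c$ and $m$. Part (iii) extends van Enk's PSK result [6] to arbitrary constellations and priors.

For generic points, a hyperplane can contain any $m$ words and no more. Generic points also impose independent conditions on polynomials, up to the number of coefficients. Hence

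$$h=\Big\lceil\frac{c-1}{m}\Big\rceil,\qquad s=\min\Big\{r:\binom{m+r}{m}\ge c\Big\}.$$

If $m\ge2$ and $c\ge2m+2$, then $h\ge3$ and $c\le hm+1$. In this range $\binom{m+h-1}{m}\ge hm+1$ unless $(m,h)=(2,3)$. Thus $s<h$ except for $(m,c)=(2,7)$. For example, six generic words in two modes have $S^{\rm Q}=\Theta(n^2)$ and $S^{\rm lin}=\Theta(n^3)$, whatever feedback is used.

## 4 Explicit schemes for USD of coherent states

### 4.1 Exactly optimal receivers

The first scheme rearranges the code so that every mode is lit by at most two words. A click then either identifies the word or leaves a binary problem. Following an exclusion by a binary measurement is an idea of Refs. [6,9,10]. What is needed here is a choice of modes for which nothing is lost.

For $|\mathrm{Im}\,z|<\pi$, let $\lambda(z)$ be the length of the curve

$$t\mapsto\log\big[1+t(e^z-1)\big],\qquad0\le t\le1,$$

which joins $0$ to $z$. We have $\lambda(z)\ge|z|$, with equality for real $z$, and $\lambda(z)\to0$ as $z\to0$.

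**Theorem 2.** *Assume equal priors. Let $H$ be a Gram matrix of the code with $|\mathrm{Im}\,H_{ij}|<\pi$, and put $f_j=e^{-H_{jj}/2}$. Call $j$ coupled if $H_{ij}\ne0$ for some $i\ne j$, and suppose that*

$$H_{jj}\ge\Lambda:=\sum_{i<k}\lambda(H_{ik})\quad\text{for every coupled }j. \tag{7}$$

*Then*

$$P_0^{\rm lin}\le B:=\frac1c\Big[\sum_jf_j^2+\sum_{i\ne j}f_if_j\,\big|e^{H_{ij}}-1\big|\Big]. \tag{8}$$

*Suppose also that there are numbers $u_j$, with $|u_j|=1$ if $H_{jj}>0$ and $|u_j|\ge1$ if $H_{jj}=0$, such that*

$$\sum_ju_jf_j=0,\qquad u_i^*u_j\big(e^{H_{ij}}-1\big)\in(-\infty,0]\quad(i\ne j). \tag{9}$$

*Then $P_0^{\rm lin}=P_0^{\rm Q}=B$.*

*Proof.* Fix an integer $N$. For each pair $i<j$ with $H_{ij}\ne0$, define

$$z_k=\log\big[1+(1-k/N)(e^{H_{ij}}-1)\big],\qquad\eta_k=z_{k-1}-z_k,\qquad r_k=|\eta_k| .$$

Thus $z_0=H_{ij}$ and $z_N=0$. For each $k=1,\dots,N$ we form a *slice* made of the following modes.

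- One pair mode, in which word $i$ has amplitude $\sqrt{r_k}$, word $j$ has amplitude $\eta_k/\sqrt{r_k}$, and all other words are in the vacuum.
- For every other coupled word, a private mode lit only by that word, with amplitude $\sqrt{r_k}$.

Together the slices contribute $\sum_k\eta_k=H_{ij}$ to each off-diagonal entry of the Gram matrix. They contribute at most $\Lambda$ to each coupled diagonal entry, since chords are no longer than arcs. By (7), one final private mode per word brings the diagonal up to $H_{jj}$. The resulting vectors have Gram matrix $H$, so linear optics produces them from the code.

The receiver detects the slices in order, pair by pair, and then the final private modes. A click in a private mode identifies the word. After a click in a pair mode, it applies the symmetric binary receiver to all the undetected light.

Under word $j$ there is no click at all with probability $f_j^2$. Now consider slice $k$ of the pair $(i,j)$, and let $R$ be the sum of the $r$'s over all earlier slices. Under either word of the pair, the first click occurs here with probability $e^{-R}(1-e^{-r_k})$. The undetected light then has Gram entries $H_{ii}-R-r_k$, $H_{jj}-R-r_k$ and $z_k$. The binary receiver therefore fails with probability $f_if_je^{R+r_k}|e^{z_k}|$. Multiplying and summing over $k$, the pair contributes to each of $q_i$ and $q_j$ the amount

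$$f_if_j\sum_k(e^{r_k}-1)|e^{z_k}|\;\xrightarrow{N\to\infty}\;f_if_j\int|d(e^z)|=f_if_j\big|e^{H_{ij}}-1\big|. \tag{10}$$

The last equality holds because $e^z$ moves along a straight segment. This proves (8).

For the converse, the converted code has $G_{ij}=f_if_je^{H_{ij}}$. By (3) and (9), every unambiguous measurement satisfies

$$cS\le u^\dagger Gu=\Big|\sum_ju_jf_j\Big|^2+\sum_{i,j}u_i^*u_jf_if_j\big(e^{H_{ij}}-1\big)=c-cB .$$

Here we used that $H_{jj}=0$ makes the whole row $j$ of $H$ vanish. ∎

If all $H_{ij}\ge0$, the limit in (10) is already attained at $N=1$.

### 4.2 Strong signals

Let $\delta=\min_{i\ne j}\delta_{ij}$, and let $E$ be the set of *closest pairs*, those with $\delta_{ij}=\delta$. Define

$$U(n)=2e^{-n\delta}\sum_{\{i,j\}\in E}\sqrt{p_ip_j}.$$

The complex line through two words is $\{\alpha_i+t(\alpha_j-\alpha_i):t\in\mathbb C\}$. The real line is the subset with $t\in\mathbb R$.

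**Theorem 3.** *Consider the code $\{\sqrt n\,\alpha_j\}$ with arbitrary fixed priors.*

*(i) For every $n$ and every closest pair $\{i,j\}$,*

$$2\sqrt{p_ip_j}\,e^{-n\delta}\le P_0^{\rm Q}\le P_0^{\rm lin}\le4^{c-2}e^{-n\delta}.$$

*(ii) Suppose the closest pair is unique. Then $P_0^{\rm Q}\sim U(n)$ as $n\to\infty$. If every word on the complex line through the pair lies on the real line through it, then also $P_0^{\rm lin}\sim U(n)$. Otherwise $\liminf P_0^{\rm lin}/P_0^{\rm Q}>1$.*

*(iii) If the words are real and the graph $E$ is bipartite, then $P_0^{\rm lin}\sim P_0^{\rm Q}\sim U(n)$.*

Almost every code has a unique closest pair. For $m\ge2$, its complex line almost never contains a third word. For $m=1$, that line contains all the words, and they are almost never on one real line. This gives the first two rows of Table 1.

The receiver has two stages. The first uses a vanishing fraction of the light to exclude all but two words. It employs only ports at which the two words of each closest pair have the same phase, because such ports cost those pairs nothing in the limit of fine slicing. The second stage is the binary receiver. In the rare event that more than two words survive, van Enk's scheme [6] is used as a fallback.

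When a third word lies on the complex line but off the real one, no port excludes it at zero cost. Appendices B and C prove the positive and negative statements.

## 5 Examples

Priors are equal throughout this section.

### 5.1 Non-obtuse real triples

For three words, put $\nu_j=(\alpha_k-\alpha_j,\alpha_l-\alpha_j)$, where $\{j,k,l\}=\{1,2,3\}$. Suppose these numbers are real and non-negative, as they are for a real triangle with no obtuse angle. Then $\mathrm{diag}(\nu_j)$ is a Gram matrix of the code. Let $x_j=e^{-\nu_j/2}$, labelled so that $x_1\ge x_2\ge x_3$. At every energy,

$$P_0^{\rm lin}=P_0^{\rm Q}=\tfrac13\Big[x_1^2+x_2^2+x_3^2-\max(0,\,x_1-x_2-x_3)^2\Big]. \tag{11}$$

If $x_1\le x_2+x_3$, there are phases with $\sum_ju_jx_j=0$, and Theorem 2 applies to the diagonal matrix.

Otherwise define $t>0$ by $e^t=(x_1-x_2)/x_3$. Since $e^t\le x_3^{-2}$, we have $t\le\nu_3$. Take

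$$H=\begin{pmatrix}\nu_1+t&t&0\\t&\nu_2+t&0\\0&0&\nu_3-t\end{pmatrix},\qquad u=(1,-1,-1).$$

This is a Gram matrix of the code, because the added terms change the quadratic form by $t|y_1+y_2|^2-t|y_3|^2$, which vanishes when $\sum_jy_j=0$. Conditions (7) and (9) hold, and $3B=2x_1x_2+2x_3(x_1-x_2)$, in agreement with (11). Here $N=1$ suffices. One detector reads the pair mode, and its outcome selects one of two fixed circuits.

### 5.2 Random triples

Ref. [13] samples three words uniformly from a sphere in $\mathbb R^3$. On the unit sphere, the projection of a uniform point on any axis is uniform on $[-1,1]$. Given $d=|\alpha_1-\alpha_2|$, the angle at $\alpha_1$ is therefore obtuse with probability $(1-d/2)/2$. The mean of $d$ is $4/3$, so each angle is obtuse with probability $1/6$. Hence (11) covers half of the ensemble.

Exact optimality also holds for complex triples close to PPM. Fix $n>0$ and set

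$$a_i=|\alpha_i-\alpha_3|^2,\qquad b=(\alpha_1-\alpha_3,\alpha_2-\alpha_3).$$

We claim that $P_0^{\rm lin}=P_0^{\rm Q}$ for all $(a_1,a_2,b)$ in a neighbourhood of the PPM point $(2n,2n,n)$. If $b$ is real, Section 5.1 applies. Otherwise consider

$$H=\begin{pmatrix}a_1-\sigma&b-\sigma&0\\b^*-\sigma&a_2-\sigma&0\\0&0&\sigma\end{pmatrix},\qquad u_1=1,\qquad u_2=-\frac{(e^{b-\sigma}-1)^*}{|e^{b-\sigma}-1|}.$$

Choose $\varepsilon<n/4$ such that $\lambda(z)\le n/2$ for $|z|\le2\varepsilon$. For $|\sigma-n|\le\varepsilon$ and codes close enough to PPM, $H$ is a Gram matrix of the code and satisfies (7).

The function $|f_1+u_2f_2|-f_3$ is continuous in $\sigma$, because $b$ is not real. At the PPM point it equals $-f_3<0$ for $\sigma=n-\varepsilon$, and $2f_1-f_3>0$ for $\sigma=n+\varepsilon$. These signs persist nearby, so the function has a zero. There $u_3=-(f_1+u_2f_2)/f_3$ has unit modulus and (9) holds, which proves the claim.

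Three independent uniform words on the sphere of radius $\sqrt n$ in $\mathbb C^m$ become orthogonal in probability as $m\to\infty$. Linear receivers are therefore exactly optimal for them with probability tending to one.

### 5.3 Open sets of codes of any size

Let the words be real, and put $H_{jk}=(\alpha_j-\alpha_c,\alpha_k-\alpha_c)$. Suppose that, for all distinct $j,k<c$,

$$H_{jk}\le0,\qquad H_{jj}\ge\sum_{i<l}|H_{il}|,\qquad\sum_{i<c}f_i\ge1. \tag{12}$$

Theorem 2 applies with $u_j=1$ for $j<c$ and $u_c=-\sum_{i<c}f_i$. For $3\le c\le m+1$, the inequalities hold strictly when the differences $\alpha_j-\alpha_c$ are short and meet at slightly obtuse angles. Thus an open set of real codes of every size is discriminated optimally.

### 5.4 The degenerate codes of Ref. [13]

The code $|-\alpha,\alpha\rangle$, $|\alpha,-\alpha\rangle$, $|\alpha,\alpha\rangle$ is a right triangle, with $x_1=1$ and $x_2=x_3=e^{-2|\alpha|^2}$. The receiver of Ref. [13] is optimal for $e^{|\alpha|^2}<\sqrt2$. Equation (11) closes the gap at all remaining intensities.

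The code $|-\alpha\rangle$, $|\alpha\rangle$, $|0\rangle$ satisfies (12) for $e^{|\alpha|^2}\le4$. In this range,

$$P_0^{\rm lin}=P_0^{\rm Q}=\tfrac13\big(1+4e^{-|\alpha|^2}-2e^{-2|\alpha|^2}\big).$$

The receiver is simple: detect the signal directly until the first click, then apply the binary receiver to what remains. For large $|\alpha|$, Theorem 3(iii) gives $P_0^{\rm lin}\sim P_0^{\rm Q}\sim\frac43e^{-|\alpha|^2/2}$. The receiver of Ref. [13] gives $P_0\sim\frac23e^{-|\alpha|^2/4}$.

### 5.5 Amplitude- and phase-shift keying

For $c$ real amplitudes with equal spacing $d$, the graph $E$ is a path. As $d\to\infty$,

$$P_0^{\rm lin}\sim P_0^{\rm Q}\sim\frac{2(c-1)}{c}\,e^{-d^2/2}.$$

For PSK with minimum distance $d$, Theorem 3(i) gives the optimal exponent $d^2/2$.

Feedback is essential in both cases when $c\ge3$. Without it, the ports that null some word receive at most a fraction $1/c$ of the light. When a neighbour is sent, that word survives with probability at least $e^{-d^2/c}$.

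### 5.6 Large random codes

Draw $c=m^3$ words uniformly from the sphere of radius $\sqrt n$ in $\mathbb C^m$, with $n=4\ln m$. By concentration on the sphere, all $\delta_{ij}\ge7n/8$ with probability tending to one. Diagonal dominance in (3) then gives $P_0^{\rm Q}\le ce^{-7n/8}\to0$.

Almost surely no hyperplane contains $m+1$ words, so $h\ge m^2-1$. Equation (5) gives

$$S^{\rm lin}\le(16e\,m\ln m/h)^h\to0 .$$

The optimal measurement almost always succeeds, while every linear receiver almost always fails.

## 6 Conclusions

Linear optics and on-off detection, supplemented by feedback, reach the quantum limit of USD in a precise sense. They do so for almost every multimode code at strong signals, for every affinely independent or single-mode code at weak signals, and exactly for the families of Theorem 2. We also found two geometric obstructions. Weak signals suffer when the code needs more hyperplanes than its polynomial degree. Strong signals suffer when a third word shares the complex line of the closest pair without lying on its real line.

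Several questions remain open. The conditions of Theorem 2 are sufficient, and we do not know whether they can be substantially weakened. We have not determined the limiting ratio in the negative case of Theorem 3(ii), or the weak-signal coefficient of general degenerate multimode codes. Finally, dark counts and imperfect nulling make every exclusion uncertain, and call for a version of the theory with an error margin.

## Appendix A: Proof of Theorem 1

**The bound (5).** Let $j$ be the true word. Call a port *useful* if it vanishes at some word $k$ but not at $j$. Its mean photon number is

$$n|(v,\alpha_j-\alpha_k)|^2\le nD^2|v|^2 .$$

Taking the trace in (1) gives $\sum_r|v_r|^2\le m$. The means of the useful ports therefore sum to at most $M=nmD^2$ along every record. A conclusive result needs at least $h$ useful clicks.

With budget $M$, the probability of at least $h$ useful clicks is at most $M^h/h!$. This follows by induction on the number of steps. If the first port is useful and has mean $\mu$, the probability is at most

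$$\mu\,\frac{(M-\mu)^{h-1}}{(h-1)!}+\frac{(M-\mu)^h}{h!}\le\frac{M^h}{h!}.$$

Other ports and coin flips leave the bound unchanged.

**Part (i).** Take $h$ ports of small fixed weight that vanish on the hyperplanes of a minimal almost cover. Under the uncovered word they all click with probability $\Theta(n^h)$. With (5), this gives the order of $S^{\rm lin}$.

Let $Q$ be a polynomial of degree $s$ that equals one at $\alpha_j$ and vanishes at the other words. Define a vector $|\phi\rangle$ by

$$\langle\phi|\beta\rangle=e^{-|\beta|^2/2}Q(\beta/\sqrt n).$$

Its Fock expansion gives $\langle\phi|\phi\rangle=O(n^{-s})$. Projecting on it identifies word $j$ with probability $\Omega(n^s)$.

For the upper bound, apply (3) with coefficients $u_ke^{n|\alpha_k|^2/2}$:

$$\sum_k|u_k|^2S_k\le\sum_{r\ge0}\frac{n^r}{r!}\Big|\sum_ku_k\alpha_k^{\otimes r}\Big|^2. \tag{13}$$

Fix any $j$. A polynomial of degree below $s$ that vanishes at all other words also vanishes at $\alpha_j$. By linear duality, there is a $u$ with $u_j=1$ for which the terms $r<s$ of (13) vanish. Hence $S_j=O(n^s)$.

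**Part (ii).** Affine independence gives $|u|\le C|\sum_ku_k\alpha_k|$ whenever $\sum_ku_k=0$. For such $u$, the right side of (13) is at most $n(1+C'n)|\sum_ku_k\alpha_k|^2$ for small $n$. Thus $\Delta_j=S_j/[n(1+C'n)]$ satisfies (6), and $S^{\rm Q}\le nV+O(n^2)$.

Conversely, let $\Delta$ satisfy (6). Let $\ell_j$ be the affine function that equals $\sqrt{\Delta_j}$ at $\alpha_j$ and zero at the other words, with $v_j$ in the span of the differences of words. Then (6) is exactly condition (1). With displacements scaled by $\sqrt n$, these ports give $S_j=1-e^{-n\Delta_j}$.

**Part (iii).** Take $u_k=\prod_{l\ne k}(\alpha_k-\alpha_l)^{-1}$. By Lagrange interpolation, $\sum_ku_k\alpha_k^r$ equals $0$ for $r<c-1$ and $1$ for $r=c-1$. Equation (13) then gives

$$S^{\rm Q}\le\max_k\frac{p_k}{|u_k|^2}\,\frac{n^{c-1}}{(c-1)!}\,[1+O(n)] .$$

To attain this, fix a maximizing word $j$ and split the light into $N$ equal slices. Null the other words in a fixed order, moving to the next one after each click. This gives

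$$S_j=\binom N{c-1}(n/N)^{c-1}|u_j|^{-2}\,[1+O(n)] .$$

Let $n\to0$ and then $N\to\infty$. ∎

## Appendix B: Receivers for strong signals

### B.1 The fallback receiver

Consider any code with at most $c$ words whose half squared distances are all at least $\mu$. Split the light into $N$ equal slices. While $r\ge3$ words are alive, null a uniformly chosen alive word in the next slice and detect all its modes. This is a randomized form of van Enk's scheme [6].

Under any word, a slice produces an exclusion with probability at least

$$\frac{r-1}{r}\big(1-e^{-2\mu/N}\big)\ge\frac23\big(1-e^{-2\mu/N}\big).$$

Let $T$ be the fraction of the light used when two words remain. For this definition we imagine the process to continue beyond $T=1$. Then $NT$ is stochastically dominated by a sum of $c-2$ independent geometric variables with the above parameter. For $0<a<4/3$, their moment generating function gives

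$$\limsup_{N\to\infty}\mathbb E\,e^{a\mu T}\le(1-3a/4)^{-(c-2)}. \tag{14}$$

Finish with the symmetric binary receiver. The failure probability is at most $\mathbb E\,e^{-(1-T)\mu}$, which also covers the event $T\ge1$. Taking $a=1$ and $\mu=n\delta$ gives the upper bound in Theorem 3(i). The lower bound is (4).

We also need a version with unequal weights.

**Lemma.** *Let $A$ be a set of words with fixed weights $w_j>0$. Consider a family of codes on $A$ with half squared distances $n\delta_{jk}-\kappa_{jk}$, where the $\kappa_{jk}$ are constants. Then*

$$\limsup_{n\to\infty}e^{n\delta}\inf_{\rm lin}\sum_{j\in A}w_jq_j\le K\sum_{\{j,k\}\in E,\ j,k\in A}2\sqrt{w_jw_k}\,e^{\kappa_{jk}},$$

*with $K=1$ if $|A|\le2$ and $K=8^{c-2}$ otherwise.*

*Proof.* The case $|A|=1$ is trivial. Put $\mu=n\delta-\max\kappa_{jk}$ and $\omega=\max\sqrt{w_j/w_k}$. Fix $1<a\le7/6$ with $a\delta<\delta_{jk}$ for all pairs outside $E$.

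Run the receiver above until two words $j,k$ remain, and let $g$ be the modulus of their remaining overlap. If $T<1$ and $\omega g\le1$, use the binary receiver with $q_j=g\sqrt{w_k/w_j}$ and $q_k=g\sqrt{w_j/w_k}$. Otherwise abstain. By (14), $\mathbb E\,e^{a\mu T}\le K$ in the limit $N\to\infty$; note that $T=0$ if $|A|=2$.

For large $n$, the failure probability under word $j$ has three kinds of contribution.

1. Abstaining requires $T\ge1-(\ln\omega)/\mu$. By Markov's inequality, this has probability at most $K\omega^ae^{-a\mu}=o(e^{-n\delta})$.
2. A final pair outside $E$ has $g\le e^{-(1-T)a\mu}$. Such pairs contribute at most $K\omega e^{-a\mu}=o(e^{-n\delta})$.
3. A final pair $\{j,k\}\in E$ has $g\le e^{-n\delta+\kappa_{jk}}e^{a\mu T}$. It contributes at most $K\sqrt{w_k/w_j}\,e^{-n\delta+\kappa_{jk}}$.

Multiply by $w_j$ and sum over $j$. ∎

### B.2 Safe ports

Call an affine function $\ell$ *safe* for a set $A$ if $\ell(\alpha_i)^*\ell(\alpha_j)$ is real and non-negative for every closest pair $\{i,j\}\subset A$. Under the positive hypothesis of Theorem 3(ii), or that of (iii), the following property holds.

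**(P)** For every $A$ with $|A|\ge3$ and every closest pair $e\subset A$, there is a safe $\ell_{A,e}$ that vanishes at some word of $A$ but at neither word of $e$.

No word lies strictly inside the segment joining a closest pair. In case (ii), let $e=\{1,2\}$ and pick $k\in A\setminus e$.

- If $\alpha_k$ is off the complex line, take $\ell$ equal to one on that line and to zero at $\alpha_k$.
- If $\alpha_k$ is on the real line, it lies outside the segment, and $\ell(z)=(\alpha_2-\alpha_1,z-\alpha_k)$ works.

In case (iii), the convex hull of $A$ has a vertex outside $e$. Take a real affine function that vanishes there and is positive on the rest of $A$.

### B.3 Attaining $U(n)$

Fix $L>0$ and an integer $N$, and put $\varepsilon=L/N$. The first stage runs for at most $N$ steps. It continues while the alive set $A$ has at least three words and contains a closest pair. At each step, choose such a pair $e$ uniformly at random and detect the port

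$$z\mapsto\sqrt\varepsilon\,\ell_{A,e}(z/\sqrt n).$$

These ports use a fraction $O(L/n)$ of the light, so (1) holds for large $n$. There are finitely many records $o$. Their probabilities $P(o|j)$ and the reductions $\kappa_{ij}(o)$ in (2) do not depend on $n$.

For a closest pair $e=\{i,j\}$, define

$$b_e(o)=\sqrt{P(o|i)P(o|j)}\;e^{\kappa_{ij}(o)}. \tag{15}$$

Let $X_e$ be the sum of $b_e$ over the records whose alive set is $e$. Let $Y_e$ be the sum over those whose alive set strictly contains $e$. Apply the lemma to the remaining light, with weights $w_j=p_jP(o|j)$. This gives

$$\limsup_{n\to\infty}e^{n\delta}P_0^{\rm lin}\le\sum_{e=\{i,j\}\in E}2\sqrt{p_ip_j}\,\big(X_e+8^{c-2}Y_e\big). \tag{16}$$

Consider one step at which $i$ and $j$ are alive, and let $x,y=O(\varepsilon)$ be their mean photon numbers at the port. The port is safe, so $\kappa_{ij}$ grows by $(\sqrt x-\sqrt y)^2/2$. Hence $b_e$ is multiplied by

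$$e^{-\sqrt{xy}}\quad\text{(no click)},\qquad e^{-\sqrt{xy}}\sqrt{(e^x-1)(e^y-1)}\quad\text{(click)}.$$

The two factors sum to at most $1+C\varepsilon^2$, where $C$ depends only on the code. Therefore

$$X_e+Y_e\le(1+C\varepsilon^2)^N .$$

To bound $Y_e$, weight each record by $2^{|A|}$. While $A$ strictly contains $e$, the port $\ell_{A,e}$ is chosen with probability at least $1/|E|$. By (P), its click factor is at least a positive constant times $\varepsilon$, and its click at least halves the weight. Each step thus multiplies the weighted sum by at most $1+C\varepsilon^2-C'\varepsilon$, with $C'>0$. All records counted in $Y_e$ have run for the full $N$ steps, so

$$Y_e\le2^c\,(1+C\varepsilon^2-C'\varepsilon)^N .$$

Let $N\to\infty$ and then $L\to\infty$. The first bound tends to one and the second to zero. Equation (16) gives $\limsup P_0^{\rm lin}/U(n)\le1$.

### B.4 The global bound

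For large $n$, the numbers $q_j=\sum_{k\ne j}\sqrt{p_k/p_j}\,|G_{jk}|$ are below one. They satisfy (3) by diagonal dominance, after conjugation with $\mathrm{diag}(\sqrt{p_j})$. Thus every code has $P_0^{\rm Q}\le[1+o(1)]\,U(n)$.

For a unique closest pair, (4) gives $P_0^{\rm Q}\ge U(n)$. For a real code with bipartite $E$, choose $u_j=\pm\sqrt{p_j}$ with opposite signs across every closest pair. Then (3) gives

$$P_0^{\rm Q}\ge-\sum_{i\ne j}u_iu_jG_{ij}=[1+o(1)]\,U(n).$$

This completes the positive statements of Theorem 3. ∎

## Appendix C: The obstruction on a complex line

Let $\{1,2\}$ be the unique closest pair. Let $\alpha_3$ lie on its complex line but off its real line, and write

$$(\alpha_1-\alpha_3,\alpha_2-\alpha_3)=\rho\,e^{\pm i\theta}.$$

The angle $\theta$ faces the shortest side of a non-degenerate triangle, so $0<\theta\le\pi/3$. We show that, for all $n\ge1/\rho$,

$$P_0^{\rm lin}\ge U(n)\min\{\chi,\,1/\cos\theta\}, \tag{17}$$

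where $\chi=|\zeta|+|1-\zeta|$ and $\zeta=\exp(-e^{i\theta})$. Since $\zeta$ is not real, $\chi>1$. Together with $P_0^{\rm Q}\sim U(n)$, this proves the last statement of Theorem 3(ii).

It suffices to bound $p_1q_1+p_2q_2$ for the subcode $\{1,2,3\}$. These three words differ in a single mode. Let $\tau$ be the undetected fraction of that mode. We may split a port between two detectors, or append ports, without making the receiver worse. We can therefore assume that every record reaches a step at which $\tau n\rho=1$, and we stop it there.

For the stopped records, define $b(o)$ as in (15) for the pair $\{1,2\}$. Let $Y$ be its sum over the records in which word 3 is alive, and $X$ its sum over those in which word 3 is excluded.

**Cost of the exclusion.** At any port, write the product of the conjugate amplitude of word 1 and the amplitude of word 2 as $te^{i\varphi}$. Then $t=\sqrt{xy}$, where $x,y$ are the two mean photon numbers. No click multiplies $b$ by $e^{-t\cos\varphi}$. A click multiplies it by

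$$e^{-t\cos\varphi}\sqrt{(e^x-1)(e^y-1)}\ge e^{-t\cos\varphi}(e^t-1),$$

by the Cauchy–Schwarz inequality for the exponential series. The two factors therefore sum to at least one.

A port that vanishes at word 3 has $\varphi=\pm\theta$ or $t=0$. By convexity of the exponential,

$$e^{-t\cos\theta}\big[1+\cos\theta\,(e^t-1)\big]\ge1 .$$

Hence $Y+X\cos\theta$ never decreases from one step to the next. It starts at one, so

$$Y+X\cos\theta\ge1. \tag{18}$$

**Cost of postponing it.** Fix a stopped record in which words 1 and 2 are alive. Put $w_j=p_jP(o|j)$, and let $G'$ be the overlap matrix of the undetected light. Then

$$2\sqrt{w_1w_2}\,|G'_{12}|=U(n)\,b(o).$$

By (4), the record contributes at least this amount to the failure probability.

If word 3 is also alive, the rest of the receiver must be unambiguous for all three words. With $q_j$ now denoting its failure probabilities, the matrix $G'-\mathrm{diag}(1-q_1,1-q_2,0)$ is positive semidefinite. Its Schur complement gives $q_j\ge|G'_{j3}|^2$ for $j=1,2$, and

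$$\big(q_1-|G'_{13}|^2\big)\big(q_2-|G'_{23}|^2\big)\ge|G'_{12}-G'_{13}G'_{32}|^2 .$$

Two applications of the arithmetic–geometric mean inequality yield

$$w_1q_1+w_2q_2\ge2\sqrt{w_1w_2}\,\Big(|G'_{13}G'_{32}|+|G'_{12}-G'_{13}G'_{32}|\Big).$$

Now $G'_{13}G'_{32}/G'_{12}=\exp(-\tau n\rho\,e^{\pm i\theta})$, which is $\zeta$ or $\zeta^*$. The right side therefore equals $\chi\,U(n)\,b(o)$.

Summing over records gives $P_0\ge U(n)(\chi Y+X)$ for every linear receiver. Combined with (18), this proves (17). ∎
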